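\documentclass[12pt]{amsart}

\usepackage[twoside=false]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\height}{ht}
\numberwithin{equation}{section}

\begin{document}
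\renewcommand{\proofname}{{\bf Proof}}

\title[Free pairs of imaginary root vectors]{Free pairs of imaginary root vectors in Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x,y$ be linearly independent root vectors of a symmetrisable Kac--Moody algebra $\g(A)$, whose roots are imaginary and have negative inner product. Marquis proved that $[x,y]\neq 0$. We prove that $x$ and $y$ satisfy no Lie relation at all when $A$ is symmetric. The same holds for symmetrisable $A$, except possibly for one explicit family of pairs of roots, which requires real roots whose squared lengths have ratio at least $5$. In every case, $y$ and $[x,[x,y]]$ generate a free Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a symmetrisable generalised Cartan matrix (GCM), and let
$$\g(A)=\hh\oplus\bigoplus_{\alpha\in\Delta}\g_\alpha$$
be the associated complex Kac--Moody algebra, with its invariant form $(\cdot|\cdot)$. The vectors attached to a \emph{real} root, that is, one with $(\alpha|\alpha)>0$, act locally nilpotently and are governed by the representation theory of $\mathfrak{sl}_2$. Much less is known about the vectors attached to the remaining, \emph{imaginary}, roots.

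The main general result on their brackets is due to Marquis \cite[Theorem~A]{Mar21}: if $(\alpha|\beta)<0$, then $[x,y]\neq 0$ for all linearly independent $x\in\g_\alpha$ and $y\in\g_\beta$. Carbone, Coelho, Murray, Thurman and Zhu \cite{CCMTZ} used it to study the growth of multiplicities along imaginary root strings, and to show that $\dim\g_{\alpha+\beta}\geq\dim\g_\alpha+\dim\g_\beta-1$ when moreover $\alpha\neq\beta$.

Marquis's theorem excludes one particular relation between $x$ and $y$. The question that we consider is the following:
$$\textbf{\emph{Can $x$ and $y$ satisfy any Lie relation at all?}}$$
They do if one of the two roots is real. For imaginary roots, the answer was known to be negative when $\alpha,\beta$ are proportional \cite[Corollary~9.12]{Kac}, and when $x$ commutes with the image of $y$ under the Chevalley involution \cite[Lemma~4.1]{Mar21}, for instance when $\alpha-\beta\notin\Delta\cup\{0\}$. A theorem of Jurisich \cite[Theorem~5.1]{Jur98} provides large free subalgebras of generalised Kac--Moody algebras, but these come from imaginary simple roots, of which $\g(A)$ has none.

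Call a pair of imaginary roots $\alpha,\beta$ \emph{exceptional} if
$$\ZZ\alpha+\ZZ\beta=\ZZ\gamma+\ZZ\gamma'\quad\textrm{for real roots $\gamma,\gamma'$ with $\la\gamma,\gamma'^\vee\ra=-1$ and $\la\gamma',\gamma^\vee\ra\leq-5$.}$$
In that case $(\gamma'|\gamma')/(\gamma|\gamma)$ is an integer $\geq 5$. Hence there is no exceptional pair if $A$ is symmetric or, more generally, if no two simple roots have squared lengths in such a ratio. Here is our main result.

\begin{thmintro}\label{thm:main}
Let $\alpha,\beta$ be a non-exceptional pair of imaginary roots with $(\alpha|\beta)<0$. Then any linearly independent $x\in\g_\alpha$ and $y\in\g_\beta$ freely generate a free Lie algebra.
\end{thmintro}

On the set $\Delta^{im+}$ of positive imaginary roots, this yields a dichotomy resembling Baudisch's theorem on right-angled Artin groups \cite{Bau81}.

\begin{corintro}\label{cor:dichotomy}
Let $\alpha,\beta\in\Delta^{im+}$ be a non-exceptional pair. Then any $x\in\g_\alpha$ and $y\in\g_\beta$ either commute or freely generate a free Lie algebra.
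\end{corintro}

It also gives explicit lower bounds for multiplicities, which grow exponentially in every direction strictly between $\alpha$ and $\beta$, even when both roots are isotropic.

\begin{corintro}\label{cor:witt}
Let $\alpha\neq\beta$ be as in Theorem~\ref{thm:main}, and let $\mu$ be the M\"obius function. Then
$$\dim\g_{m\alpha+n\beta}\geq\frac{1}{m+n}\sum_{d\mid\gcd(m,n)}\mu(d)\binom{(m+n)/d}{m/d}\quad\textrm{for all $m,n\geq 1$.}$$
\end{corintro}

We do not know whether Theorem~\ref{thm:main} holds for exceptional pairs (see Remark~\ref{remark:exceptional}). The next statement, however, has no exception.

\begin{thmintro}\label{thm:always}
Let $\alpha,\beta$ be imaginary roots with $(\alpha|\beta)<0$, and let $x\in\g_\alpha$ and $y\in\g_\beta$ be linearly independent. Then $y$ and $[x,[x,y]]$ freely generate a free Lie algebra.
\end{thmintro}

We prove Theorem~\ref{thm:main} by reducing it to rank $2$, where we obtain more.

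\begin{thmintro}\label{thm:rank2}
Let $A=\begin{psmallmatrix}2&-a\\-b&2\end{psmallmatrix}$ with $a\geq3$ and $b\geq2$, and set
$$\mathcal C:=\{m\alpha_1+n\alpha_2\in\Delta^{im+}\mid m\leq(a-1)n \ \textrm{and} \ n\leq(b-1)m\}.$$
If $\alpha,\beta\in\mathcal C$ are not proportional, then any basis of $\g_\alpha\oplus\g_\beta$ freely generates a free Lie algebra. In particular, $\dim\g_{\alpha+\beta}\geq\dim\g_\alpha\cdot\dim\g_\beta$.
\end{thmintro}

The set $\mathcal C$ contains a representative of every Weyl group orbit in $\Delta^{im+}$. The freeness in these theorems is not inherited from $\nn^{im+}:=\bigoplus_{\gamma\in\Delta^{im+}}\g_\gamma$, which already fails to be free for $a=b=3$ (Example~\ref{example:notfree}).

The reduction to rank $2$ occupies Section~\ref{section:reduction}. It combines a degeneration argument with Borcherds's construction of simple root vectors from a contravariant form \cite{Bor88}. In Section~\ref{section:modules} we filter the enveloping algebra of $\nn^+$ according to the string parametrisation of its crystal \cite{Kas93,NZ97}. We then show that the root vectors of degree in $\mathcal C$ act injectively on the nontrivial subquotients, using simply laced covers (see \cite{Mar19} for such covers). In Section~\ref{section:free}, a relation is pushed down this filtration, in the manner of Cohn's weak algorithm \cite{Coh06}, until it reaches a tensor product in which it cannot hold.

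\subsection*{Conventions}
The set $\NN$ contains $0$. All Lie algebras are complex.

\section{Preliminaries}\label{section:preliminaries}
We collect here the results that we use from the literature, apart from a character formula recalled in \S\ref{subsection:filtration}.

\subsection{Kac--Moody algebras}\label{subsection:KM}
We use the notation of \cite{Kac}. Thus $e_i,f_i$ are the Chevalley generators, $[e_i,f_i]=\alpha_i^\vee$, and $\la\alpha_j,\alpha_i^\vee\ra=a_{ij}$. The subalgebra $\nn^+$ generated by the $e_i$ is graded by $Q_+:=\sum_i\NN\alpha_i\subseteq Q:=\sum_i\ZZ\alpha_i$. Each simple reflection $s_i$ of the Weyl group $\WW$ lifts to the automorphism $\widetilde s_i:=\exp(\ad f_i)\exp(-\ad e_i)\exp(\ad f_i)$ of $\g(A)$.

The derived algebra $\g'(A)$ is presented by the Chevalley--Serre relations, and each of its nonzero $Q$-graded ideals meets $\sum_i\CC\alpha_i^\vee$ nontrivially \cite[Remark~1.5 and Theorem~9.11]{Kac}. If $A$ is symmetric, we take $(\alpha_i|\alpha_j)=a_{ij}$, so that $(\alpha|\alpha)\leq2$ for every root $\alpha$.

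Besides Marquis's theorem, we need two facts on imaginary roots.
\begin{enumerate}
\item If $\alpha,\beta\in\Delta^{im+}$, then $(\alpha|\beta)\leq0$, and $[\g_\alpha,\g_\beta]=\{0\}$ in case of equality \cite[Lemma~3.6 and Corollary~B]{Mar21}.
\item If $\alpha\in\Delta^{im+}$ and $(\alpha|\alpha)<0$, then the sum of the root spaces attached to the positive rational multiples of $\alpha$ is a free Lie algebra \cite[Proposition~5.5 and Corollary~9.12]{Kac}.
\end{enumerate}

\subsection{The Hermitian form}
Let $z\mapsto z^*$ be the antilinear anti-involution of $\g(A)$ given by the negative of the compact involution, so that $e_i^*=f_i$. Set $\la z,z'\ra:=(z|z'^*)$. Distinct root spaces are orthogonal for this Hermitian form, and it is positive definite on each of them \cite[Theorem~11.7]{Kac}. Moreover,
\begin{equation}\label{eqn:hermitian}
\la[u,z],z'\ra=\la z,[u^*,z']\ra,\qquad\textrm{and}\qquad [z,z'^*]=\la z,z'\ra\gamma^\sharp\quad\textrm{if $z,z'\in\g_\gamma$,}
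\end{equation}
where $\gamma^\sharp\in\hh$ corresponds to $\gamma$ under $(\cdot|\cdot)$.

\subsection{Free Lie algebras}\label{subsection:free}
By the Shirshov--Witt theorem, subalgebras of free Lie algebras are free. Consequently, two linearly independent elements of a free Lie algebra freely generate the subalgebra that they generate. By Lazard elimination, in the free Lie algebra on $E_1,E_2$, the ideal generated by $E_2$ is free on the elements $(\ad E_1)^kE_2$, $k\in\NN$. See \cite{Reu93} for both results.

Let $C=(c_{st})$ be a real symmetric $2\times2$ matrix with $c_{12}<0$, such that $2c_{12}/c_{ss}\in\ZZ$ whenever $c_{ss}>0$. Let $\widetilde\g(C)$ be the Lie algebra of \cite[\S1.2]{Kac}, with generators $E_s,F_s$. Its subalgebra $\widetilde\nn^+$ is free on $E_1,E_2$. Let $\mathfrak r^+$ be the largest ideal of $\widetilde\g(C)$ contained in $\widetilde\nn^+$. The Gabber--Kac theorem for generalised Kac--Moody algebras (\cite{Bor88}, \cite[\S11.13]{Kac}) states that $\mathfrak r^+$ is generated, as an ideal of $\widetilde\nn^+$, by the elements
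\begin{equation}\label{eqn:serre}
(\ad E_s)^{1-2c_{12}/c_{ss}}E_t\qquad\textrm{with $\{s,t\}=\{1,2\}$ and $c_{ss}>0$.}
\end{equation}

\section{Reduction to rank $2$}\label{section:reduction}
In this section, $A$ is an arbitrary symmetrisable GCM.

Let $\kk$ be a $Q$-graded, $*$-stable subalgebra of $\g(A)$, and set $\kk^+:=\kk\cap\nn^+$. Choose an orthonormal basis $(u_s)_{s\in S}$ of the orthogonal complement of $[\kk^+,\kk^+]$ in $\kk^+$, with $u_s\in\g_{\gamma_s}$. The $u_s$ generate $\kk^+$. Let $\Lambda$ be the free abelian group with basis $(\epsilon_s)_{s\in S}$. The following lemma is the first step in Borcherds's characterisation of generalised Kac--Moody algebras (see \cite[Theorem~4.1]{Jur98}).

\begin{lemma}\label{lemma:fine}
We have $[u_s,u_t^*]=\delta_{st}\gamma_s^\sharp$ for all $s,t\in S$. Moreover, $\kk$ has a Lie algebra grading $\kk=\bigoplus_{\sigma\in\Lambda}\kk_\sigma$ with $u_s\in\kk_{\epsilon_s}$ and $\kk_\sigma^*=\kk_{-\sigma}$. It refines the $Q$-grading through $\epsilon_s\mapsto\gamma_s$.
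\end{lemma}
\begin{proof}
If $\gamma_s=\gamma_t$, the first claim follows from (\ref{eqn:hermitian}). Otherwise, up to applying $*$, we may assume that $z:=[u_s,u_t^*]$ lies in $\kk^+$. Then $\la z,z\ra=-\la u_s,[u_t,z]\ra=0$, so that $z=0$.

For a nonzero $\sigma\in\sum_s\NN\epsilon_s$, let $\kk_\sigma$ be the span of the iterated brackets of the $u_s$ of multidegree $\sigma$, and set $\kk_{-\sigma}:=\kk_\sigma^*$. Set $\kk_0:=\kk\cap\hh$, and $\kk_\sigma:=\{0\}$ for all other $\sigma$. By the first claim and the Jacobi identity, $\ad u_s$ and $\ad u_s^*$ shift the index by $\epsilon_s$ and $-\epsilon_s$ respectively. Hence $[\kk_\sigma,\kk_\tau]\subseteq\kk_{\sigma+\tau}$.

It remains to see that the sum is direct, and for this it suffices that the subspaces $\kk_\sigma\subseteq\kk^+$ be pairwise orthogonal. By construction, $\kk_{\epsilon_s}$ is orthogonal to the others. The general case follows by induction on the height, using $\la[u_s,z],z'\ra=\la z,[u_s^*,z']\ra$.
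\end{proof}

\begin{prop}\label{prop:reduction}
Let $\alpha,\beta\in\Delta^{im+}$ be non-proportional, with $(\alpha|\beta)<0$. Let $r$ be a nonzero Lie polynomial in two variables that vanishes on some pair of nonzero vectors of $\g_\alpha\times\g_\beta$. Then $\ZZ\alpha+\ZZ\beta$ has a basis of real roots $\gamma_1,\gamma_2$ with the following properties:
\begin{enumerate}
\item $B:=(\la\gamma_t,\gamma_s^\vee\ra)_{s,t}$ is a GCM $\begin{psmallmatrix}2&-a\\-b&2\end{psmallmatrix}$ with $a\geq b$ and $ab\geq5$.
\item If $\gamma_1,\gamma_2$ are identified with the simple roots of $\g(B)$, then $\alpha,\beta$ are positive imaginary roots of $\g(B)$, and each bihomogeneous component of $r$ vanishes on one and the same pair of nonzero vectors of $\g(B)_\alpha\times\g(B)_\beta$.
\end{enumerate}
\end{prop}
\begin{proof}
As $\alpha,\beta$ are linearly independent, $r$ vanishes on a pair in $\g_\alpha\times\g_\beta$ if and only if all its bihomogeneous components do. Among the pairs $(x,y)$ of nonzero vectors with this property, choose one for which the subalgebra $\kk$ generated by $x,y,x^*,y^*$ has
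$$\dim(\kk\cap\g_\alpha)+\dim(\kk\cap\g_\beta)$$
minimal. Grade $\kk$ as in Lemma~\ref{lemma:fine}, and fix a total order on the group $\Lambda$. Let $x'\in\kk_\sigma$ and $y'\in\kk_\tau$ be the highest nonzero components of $x$ and $y$. If $r_0$ is a component of $r$ of bidegree $(p,q)$, then $r_0(x',y')$ is the component of degree $p\sigma+q\tau$ of $r_0(x,y)$. Hence $r(x',y')=0$.

The subalgebra $\kk'\subseteq\kk$ generated by $x',y',x'^*,y'^*$ only has degrees in $\ZZ\sigma+\ZZ\tau$. Therefore $\kk'\cap\g_\alpha\subseteq\kk_\sigma$ and $\kk'\cap\g_\beta\subseteq\kk_\tau$. By minimality, these two spaces contain $x$ and $y$ respectively, so that $\kk'=\kk$. It follows that $\Lambda=\ZZ\sigma+\ZZ\tau$. Thus $S=\{1,2\}$, and $\gamma_1,\gamma_2$ is a basis of $\ZZ\alpha+\ZZ\beta$.

Set $c_{st}:=(\gamma_s|\gamma_t)$. By (\ref{eqn:hermitian}) and Lemma~\ref{lemma:fine}, the squared norm of $[u_1,u_2]$ is $-c_{12}$. Since $[x,y]\neq0$ by Marquis's theorem, $\kk^+$ is not abelian, and so $c_{12}<0$. If $c_{ss}>0$, then $\gamma_s$ is real and $2c_{12}/c_{ss}\in\ZZ$. Thus $C=(c_{st})$ is as in \S\ref{subsection:free}, and $E_s\mapsto u_s$, $F_s\mapsto u_s^*$ defines a morphism $\phi$ from the derived algebra of $\widetilde\g(C)$ to $\kk$.

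We claim that $\ker\phi\cap\widetilde\nn^+=\mathfrak r^+$. The left-hand side is graded and contains no element of height $1$. It is therefore stable under the $\ad F_s$, hence an ideal of $\widetilde\g(C)$, hence contained in $\mathfrak r^+$. Conversely, let $z\in\mathfrak r^+$ be homogeneous. By induction on the height, $[u_s^*,\phi(z)]=0$ for $s=1,2$. So $\phi(z)$ is orthogonal to the space $\sum_s[u_s,\kk^+]$, to which it belongs, and $\phi(z)=0$.

Hence $\kk^+$ is presented by the relations (\ref{eqn:serre}). If neither $\gamma_s$ is real, then $\kk^+$ is free. If exactly one is real, say $\gamma_1$, then by Lazard elimination the ideal of $\kk^+$ generated by $u_2$ is free on the $(\ad u_1)^ku_2$ with $0\leq k\leq-2c_{12}/c_{11}$, and it contains $x$ and $y$. Both cases contradict $r(x,y)=0$, by \S\ref{subsection:free}. So $\gamma_1,\gamma_2$ are real, and $\kk^+$ is the positive part of $\g(B)$. Finally, $ab\geq5$ because $(\alpha+\beta|\alpha+\beta)<0$, and we may number the roots so that $a\geq b$.
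\end{proof}

\section{A family of modules in rank $2$}\label{section:modules}
In this section, $A$ and $\mathcal C$ are as in Theorem~\ref{thm:rank2}, and $U$ is the enveloping algebra of $\nn^+$. By a {\bf module} we mean a $Q_+$-graded left $U$-module.

\subsection{Real roots}
For $\{i,j\}=\{1,2\}$, define $\gamma^i_1:=\alpha_i$ and $\gamma^i_{k+1}:=s_i\gamma^j_k$. With $\gamma^i_0:=-\alpha_j$, the sum $\gamma^i_{k+1}+\gamma^i_{k-1}$ is $a\gamma^i_k$ or $b\gamma^i_k$. As $a,b\geq2$, both coordinates of $\gamma^i_k$ increase strictly with $k$. The roots $\gamma^i_1,\dots,\gamma^i_{k-1}$ form the inversion set $\Delta^+\cap w\Delta^-$ of the product $w=s_is_js_i\cdots$ of $k-1$ factors. Consequently,
\begin{equation}\label{eqn:cone}
\textrm{every other positive root lies in the cone spanned by $\gamma^i_k$ and $\alpha_j$.}
\end{equation}

For $l\geq1$, set $i_l:=1$ if $l$ is odd and $i_l:=2$ if $l$ is even. Let
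$$\Phi_l:=\{\gamma_k^{i_{l+1}}\mid1\leq k\leq l-1\},\qquad\textrm{so that}\qquad\Phi_{l+1}=\{\alpha_{i_l}\}\cup s_{i_l}\Phi_l.$$
We have $\gamma_l^{i_{l+1}}=d_{l-1}\alpha_{i_l}+d_l\alpha_{i_{l+1}}$, where $d_0=0$, $d_1=1$, and
$$d_{l+1}=ad_l-d_{l-1}\quad\textrm{($l$ odd)},\qquad d_{l+1}=bd_l-d_{l-1}\quad\textrm{($l$ even)}.$$
For $j\in\NN$, set $\kappa_1(j):=\infty$, and $\kappa_l(j):=\lfloor jd_l/d_{l-1}\rfloor$ if $l\geq2$. Since $(d_l)$ is increasing and $a\geq3$,
\begin{equation}\label{eqn:room}
\kappa_l(j)\geq j\quad\textrm{for all $l$},\qquad\textrm{and}\qquad\kappa_l(j)\geq2j\quad\textrm{for even $l$.}
\end{equation}

\subsection{The filtration}\label{subsection:filtration}
For $l\geq1$ and $K\in\NN\cup\{\infty\}$, consider the module
$$M(l,K):=U\Big/\Big(Ue_{i_l}^{K+1}+\sum_{\gamma\in\Phi_l}U\g_\gamma\Big),$$
where the first summand is omitted if $K=\infty$. We denote by $v$ its generator, of degree $0$. Thus $M(1,\infty)=U$. The module $M(l,K)$ is filtered by the submodules
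$$F^j:=Ue_{i_l}^jv\qquad(j\in\NN).$$
If $l\geq2$, then $e_{i_{l+1}}v=0$. In that case $F^1$ contains all homogeneous elements of nonzero degree, and $M(l,0)=\CC v$.

We need one result on crystal bases, due to Kashiwara \cite[Proposition~2.2.3]{Kas93}, in the form given by Nakashima and Zelevinsky \cite[Theorem~4.1]{NZ97}. For $\gamma\in Q_+$, the dimension of $U_\gamma$ is the number of finitely supported sequences $(j_l)_{l\geq1}$ in $\NN$ such that
\begin{equation}\label{eqn:NZ}
\sum_lj_l\alpha_{i_l}=\gamma\qquad\textrm{and}\qquad j_{l+1}\leq\kappa_l(j_l)\quad\textrm{for all $l\geq1$.}
\end{equation}

\begin{lemma}\label{lemma:filtration}
Let $0\leq j\leq K$. The assignment $v\mapsto e_{i_l}^jv$ defines an isomorphism from $M(l+1,\kappa_l(j))$ onto the subquotient $F^j/F^{j+1}$ of $M(l,K)$. It raises degrees by $j\alpha_{i_l}$.
\end{lemma}
\begin{proof}
Write $e:=e_{i_l}$, and let $v'$ be the class of $e^jv$. We first check that $v'$ satisfies the defining relations of $M(l+1,\kappa_l(j))$. Clearly $ev'=0$.

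Let $\gamma\in\Phi_l$ and $\g_\gamma=\CC e_\gamma$. If $\gamma-\alpha_{i_l}$ were a root, then by (\ref{eqn:cone}) it would be an earlier member of $\Phi_l$ sharing a coordinate with $\gamma$, which is impossible. Hence, for $n:=-\la\gamma,\alpha_{i_l}^\vee\ra$, the vector $(\ad e)^ne_\gamma$ spans $\g_{s_{i_l}\gamma}$, and $(\ad e)^{n+1}e_\gamma=0$. In the identity
$$0=e^{n+j}e_\gamma v=\sum_{t=0}^n\binom{n+j}{t}\big((\ad e)^te_\gamma\big)e^{n+j-t}v,$$
the terms with $t<n$ lie in $F^{j+1}$. So $\g_{s_{i_l}\gamma}v'=\{0\}$, and $v'$ is killed by all root spaces attached to $\Phi_{l+1}$.

By the Poincar\'e--Birkhoff--Witt theorem and (\ref{eqn:cone}), every degree $p\alpha_{i_l}+q\alpha_{i_{l+1}}$ occurring in $M(l,K)$ satisfies $q\leq\kappa_l(p)$. This gives the last relation $e_{i_{l+1}}^{\kappa_l(j)+1}v'=0$ when $l\geq2$.

The map in the statement is thus well defined and surjective. For characters, this gives the coefficientwise inequality
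\begin{equation}\label{eqn:ch}
\ch M(l,K)\leq\sum_{0\leq j\leq K}t^{j\alpha_{i_l}}\ch M(l+1,\kappa_l(j)).
\end{equation}
Iterating (\ref{eqn:ch}) from $U=M(1,\infty)$, a process that terminates in each degree, we bound $\dim U_\gamma$ by the number of sequences (\ref{eqn:NZ}). As this bound is attained, (\ref{eqn:ch}) is an equality for every pair $(l,K)$ met in the iteration. For each $l$, these pairs include some with $K$ arbitrarily large, by (\ref{eqn:room}). Since $F^j/F^{j+1}$ does not depend on $K\geq j$, the lemma follows.
\end{proof}

\subsection{Simply laced covers}
For a finite simple graph $\Gamma$, let $\g'(\Gamma)$ be the derived Kac--Moody algebra with simply laced diagram $\Gamma$. We view the elements of its root lattice as functions on the vertices.

\begin{lemma}\label{lemma:generator}
Let $\gamma\in\mathcal C$ and $K\geq1$. Then $zv\neq0$ in $M(l,K)$ for every nonzero $z\in\g_\gamma$.
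\end{lemma}
\begin{proof}
Write $\gamma=m\alpha_1+n\alpha_2$. We treat the case where $l$ is even, using only that $m\leq(a-1)n$ and $a,b\geq2$. The case where $l$ is odd follows by exchanging the two indices.

Choose a finite connected bipartite graph $\Gamma$ without cycles of length $\leq\height(\gamma)$, in which the vertices of type $1$ have valency $b$ and those of type $2$ have valency $a$. A suitable finite cover of a complete bipartite graph will do, as free groups are residually finite. The assignment
$$e_i\mapsto\sum_{\textrm{$p$ of type $i$}}e_p,\qquad f_i\mapsto\sum_{\textrm{$p$ of type $i$}}f_p$$
respects the Chevalley--Serre relations. It defines a morphism $\pi\colon\g'(A)\to\g'(\Gamma)$, which is injective by \S\ref{subsection:KM}.

\smallskip\noindent
{\bf Claim 1:} \emph{$\pi(\g_{\gamma^i_k})$ lies in the sum of the root spaces $\g_\rho$, where $\rho$ is a positive real root such that $\rho(p)\geq\rho(q)$ for every edge $\{p,q\}$ with $p$ of type $i$.}
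\\
This is clear for $k=1$. Vertices of the same type are not adjacent, so $\pi$ intertwines $\widetilde s_i$ with the product of the $\widetilde s_p$ over the vertices $p$ of type $i$. Suppose that $\rho$ has the stated property for the other type, and let $\rho'$ be its image under the corresponding product of reflections. If $\{p,q\}$ is an edge with $p$ of type $i$, then $p$ has a second neighbour $q'$, and
$$\rho'(p)\geq\rho(q)+\rho(q')-\rho(p)\geq\rho(q)=\rho'(q).$$
The claim follows by induction on $k$.

\smallskip
Write $\pi(z)=\sum_\sigma z_\sigma$ as a sum of root vectors of $\g'(\Gamma)$, and fix $\sigma$ with $z_\sigma\neq0$. The values of $\sigma$ add up to $m$ on the vertices of type $1$, and to $n$ on those of type $2$.

\smallskip\noindent
{\bf Claim 2:} \emph{There is an edge $\{p,q\}$ with $p$ of type $1$ and $\sigma(p)<\sigma(q)$.}
\\
The support of $\sigma$ is connected and has at most $\height(\gamma)$ vertices, so it is a tree. Root it at a vertex $q_0$ of type $2$. Suppose that the claim fails. Then each vertex $q$ of type $2$ of this tree has all its $a$ neighbours in the tree. At least $a-1$ of them are children of $q$ (all $a$ if $q=q_0$), and $\sigma$ is at least $\sigma(q)$ on each. Summing over $q$ gives $m\geq(a-1)n+\sigma(q_0)$, a contradiction.

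\smallskip
Let $\widehat\Gamma$ be obtained from $\Gamma$ by subdividing this edge $\{p,q\}$ with a new vertex $o$. Replace $\alpha_p$ by $\alpha_o+\alpha_p$, and keep the other simple roots of $\Gamma$. We obtain real roots of $\g'(\widehat\Gamma)$ with the inner products prescribed by $\Gamma$, no two of which differ by a root. As in \cite{FN04}, the assignment $e_p\mapsto[e_o,e_p]$, $f_p\mapsto[f_p,f_o]$, with the other generators unchanged, therefore defines a morphism $\iota\colon\g'(\Gamma)\to\g'(\widehat\Gamma)$. It is injective by \S\ref{subsection:KM}. The induced isometric embedding of root lattices satisfies
$$(\iota\rho|\alpha_o)=\rho(p)-\rho(q).$$

Let $U$ act on $\g'(\widehat\Gamma)$ through $\ad\circ\iota\pi$. The vector $e_o$ is killed by $e_2^2$, because $q$ is the only vertex of type $2$ adjacent to $o$. It is also killed by each $\g_{\gamma^1_k}$: for $\rho$ as in Claim~1, the vector $\iota\rho+\alpha_o$ has squared length at least $4$ and is not a root. Hence there is a $U$-linear map $M(l,K)\to\g'(\widehat\Gamma)$ sending $v$ to $e_o$.

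The image of $zv$ has the component $[\iota(z_\sigma),e_o]$ in degree $\iota\sigma+\alpha_o$. Since $(\iota\sigma|\alpha_o)<0$, this component is nonzero by the representation theory of $\mathfrak{sl}_2$ \cite[Proposition~3.6]{Kac}.
\end{proof}

\begin{prop}\label{prop:injective}
Let $\gamma\in\mathcal C$ and $K\geq1$. Then the action map $\g_\gamma\otimes M(l,K)\to M(l,K)$ is injective.
\end{prop}
\begin{proof}
Suppose that the kernel contains a nonzero $\xi\in\g_\gamma\otimes M(l,K)_\delta$. By Lemma~\ref{lemma:generator}, $\delta\neq0$. Let $j$ be maximal with $\xi\in\g_\gamma\otimes F^j$. By Lemma~\ref{lemma:filtration}, $\xi$ yields a nonzero element of the kernel for $M(l+1,\kappa_l(j))$, with $\delta$ replaced by $\delta-j\alpha_{i_l}$.

Here $\kappa_l(j)\geq1$, because either $l=1$ or $j\geq1$. So the argument can be repeated indefinitely, and the height of $\delta$ drops at every step with $l\geq2$. This is absurd.
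\end{proof}

\section{Free subalgebras}\label{section:free}
We now prove the results stated in the introduction. Up to and including Theorem~\ref{thm:independence}, we keep the setting of Section~\ref{section:modules}.

\begin{lemma}\label{lemma:tensor}
Let $\alpha,\beta$ be non-proportional positive roots, and let $M',M''$ be modules. Assume that $x\in\g_\alpha$ acts injectively on $M'$, and that $\g_\beta\otimes M''\to M''$ is injective. Let $w\in M'\otimes M''$ be nonzero and homogeneous, of degree $\delta\notin\beta+Q_+$. Then $xw\notin\g_\beta\cdot(M'\otimes M'')$.
\end{lemma}
\begin{proof}
Suppose that $xw=\sum_ky_kw_k$, where $(y_k)$ is a basis of $\g_\beta$. Choose a linear form $\lambda$ on $Q$ with $\lambda(\beta)=0<\lambda(\alpha)$, and say that $M'_{\delta'}\otimes M''$ has \emph{level} $\lambda(\delta')$. The operator $x\otimes1$ raises the level by $\lambda(\alpha)$, whereas $1\otimes x$ and the $y_k$ preserve it.

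Let $w^+$ be the nonzero component of $w$ of highest level $h$, and let $w_k^+$ be the component of $w_k$ of level $h+\lambda(\alpha)$. Then
$$0\neq(x\otimes1)w^+=\sum_k(y_k\otimes1+1\otimes y_k)w_k^+.$$
Choose $\delta''$ of maximal height such that the components $w'_k$ of the $w_k^+$ in $M'\otimes M''_{\delta''}$ are not all zero. The component of the right-hand side in $M'\otimes M''_{\delta''+\beta}$ is $\sum_k(1\otimes y_k)w'_k$, which is nonzero by assumption. So $w^+$ also has a nonzero component in $M'\otimes M''_{\delta''+\beta}$. This forces $\delta\in\beta+Q_+$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:independence}
Let $\alpha,\beta\in\mathcal C$ be non-proportional. Then the multiplication map $(\g_\alpha\oplus\g_\beta)\otimes U\to U$ is injective.
\end{theorem}
\begin{proof}
Exchanging $\alpha$ and $\beta$ if necessary, we may assume that $\beta-\alpha\notin Q_+$. For $M=M(l,K)$, a \emph{relation of degree $\delta$ in $M$} will mean a pair
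$$\xi\in\g_\alpha\otimes M_\delta,\qquad\eta\in\g_\beta\otimes M_{\delta+\alpha-\beta},$$
with $\xi\neq0$, such that $\xi$ and $\eta$ have the same image in $M$. By Proposition~\ref{prop:injective}, it suffices to show that there is no relation in $U=M(1,\infty)$.

\smallskip\noindent
{\bf Claim 1:} \emph{Let $(\xi,\eta)$ be a relation of degree $\delta$ in $M(l,K)$, and let $j$ be maximal with $\xi\in\g_\alpha\otimes F^j$. Then there is a relation of degree $\delta-j\alpha_{i_l}$ in $M(l+1,\kappa_l(j))$.}
\\
By Lemma~\ref{lemma:filtration}, we only have to check that $\eta\in\g_\beta\otimes F^j$. If not, let $j'<j$ be maximal with $\eta\in\g_\beta\otimes F^{j'}$. Then $\eta$ yields a nonzero element of $\g_\beta\otimes M(l+1,\kappa_l(j'))$ with image zero. Proposition~\ref{prop:injective} gives $\kappa_l(j')=0$. Hence $l\geq2$, $j'=0$ and $F^0/F^1=\CC v$. But then $\delta+\alpha-\beta=0$, contrary to $\beta-\alpha\notin Q_+$.

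\smallskip\noindent
{\bf Claim 2:} \emph{If $l$ is odd and $K\geq2$, there is no relation of degree $j\alpha_1$ in $M(l,K)$, for any $j\in\NN$.}
\\
Otherwise, $j\leq K$ and $\xi=x\otimes e_1^jv$ for some nonzero $x\in\g_\alpha$. Set $M':=M(l,1)$ and $M'':=M(l,K-1)$. The vector $v\otimes v$ of $M'\otimes M''$ is killed by $e_1^{K+1}$ and by the root spaces attached to $\Phi_l$. So there is a morphism $M(l,K)\to M'\otimes M''$ sending $v$ to $v\otimes v$. It sends $e_1^jv$ to
$$w=v\otimes e_1^jv+j\,e_1v\otimes e_1^{j-1}v,$$
the second term being absent if $j=0$. This vector is nonzero since $j\leq K$. The relation gives $xw\in\g_\beta\cdot(M'\otimes M'')$. As $j\alpha_1\notin\beta+Q_+$, this contradicts Lemma~\ref{lemma:tensor}, whose other hypotheses hold by Proposition~\ref{prop:injective}.

\smallskip
Suppose now that there is a relation in $U$. Claim~1 produces, for each $l\geq1$, a relation of degree $\delta_l$ in $M(l,K_l)$, where
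$$K_1=\infty,\qquad K_{l+1}=\kappa_l(j_l),\qquad\delta_{l+1}=\delta_l-j_l\alpha_{i_l}.$$
Moreover, $j_l\geq1$ whenever $l\geq2$ and $\delta_l\neq0$. Hence there is a smallest odd $l$ with $\delta_l\in\NN\alpha_1$. If $l=1$, then $K_l=\infty$. If $l\geq3$, then $\delta_{l-2}\notin\NN\alpha_1$, so $\delta_{l-1}\neq0$ and $j_{l-1}\geq1$. Then $K_l\geq2$ by (\ref{eqn:room}). In both cases we contradict Claim~2.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:rank2}}]
Set $V:=\g_\alpha\oplus\g_\beta$. By Theorem~\ref{thm:independence} and induction on the height, the map from the tensor algebra $T(V)$ to $U$ is injective. So is its restriction to the free Lie algebra on $V$. In particular, the bracket $\g_\alpha\otimes\g_\beta\to\g_{\alpha+\beta}$ is injective.
\end{proof}

The next lemma links Proposition~\ref{prop:reduction} to Theorem~\ref{thm:rank2}.

\begin{lemma}\label{lemma:position}
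Let $A$ be as in Theorem~\ref{thm:rank2}, and let $\alpha,\beta\in\Delta^{im+}$ form a basis of $Q$. Then $w\alpha,w\beta\in\mathcal C$ for some $w\in\WW$.
\end{lemma}
\begin{proof}
The group $\WW$ preserves $\Delta^{im+}$, so we may assume that $\alpha+\beta=m\alpha_1+n\alpha_2$ has minimal height in its orbit. Then $2m\leq an$ and $2n\leq bm$.

Let $\lambda$ be the linear form with $\lambda(\alpha_1)=1$ and $\lambda(\alpha_2)=1-a$. Then $\lambda(\alpha+\beta)\leq0$. Suppose that $\lambda(\alpha)>0$, so that $\lambda(\beta)<0$. Write
$$(a-1)\alpha_1+\alpha_2=p\alpha+q\beta\quad\textrm{with $p,q\in\ZZ$.}$$
As $\lambda$ vanishes on this vector, $p$ and $q$ are nonzero and have the same sign. Both $\alpha$ and $\beta$ involve $\alpha_2$, so the coefficient of $\alpha_2$ on the right cannot be $1$. Thus $\lambda(\alpha)\leq0$, and likewise $\lambda(\beta)\leq0$. The other inequality defining $\mathcal C$ is proved in the same way, using $\alpha_1+(b-1)\alpha_2$.
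\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
By \S\ref{subsection:KM}(1), the roots $\alpha,\beta$ have the same sign. Using the Chevalley involution, we may assume that they are positive. If they are proportional, they are not isotropic, and the theorem follows from \S\ref{subsection:KM}(2) and \S\ref{subsection:free}.

Assume that they are not proportional, and that $x,y$ satisfy a nontrivial Lie relation. Proposition~\ref{prop:reduction} transports this relation to some $\g(B)$ of rank $2$, whose root lattice has basis $\alpha,\beta$. As the pair is not exceptional, $b\geq2$, and hence $a\geq3$. By Lemma~\ref{lemma:position}, after applying a product of the automorphisms $\widetilde s_i$ of $\g(B)$, we may assume that $\alpha,\beta\in\mathcal C$. This contradicts Theorem~\ref{thm:rank2}.
\end{proof}

Corollary~\ref{cor:dichotomy} follows from Theorem~\ref{thm:main} and \S\ref{subsection:KM}(1). Corollary~\ref{cor:witt} follows from Theorem~\ref{thm:main} and Witt's formula for the dimension of the component of bidegree $(m,n)$ of the free Lie algebra on two generators.

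\begin{proof}[{\bf Proof of Theorem~\ref{thm:always}}]
We may again assume that $\alpha,\beta$ are positive. If they are proportional, the pair is not exceptional and Theorem~\ref{thm:main} applies. Otherwise, suppose that $r([x,[x,y]],y)=0$ for some nonzero Lie polynomial $r$. The Lie polynomial $r([X,[X,Y]],Y)$ is nonzero. By Proposition~\ref{prop:reduction}, we may therefore assume that $A$ has rank $2$ and that $\alpha,\beta$ is a basis of $Q$. By Theorem~\ref{thm:main}, this pair is then exceptional.

The real roots of $\g(A)$ have only two lengths. The Gram matrix of a pair $\gamma,\gamma'$ as in the definition of exceptional pairs is determined by the lengths of $\gamma$ and $\gamma'$. So all such pairs span lattices with the same Gram determinant, namely that of $Q=\ZZ\alpha+\ZZ\beta$. The roots $2\alpha+\beta$ and $\beta$ span a sublattice of index $2$, and hence do not form an exceptional pair. They are imaginary and have negative inner product, and $[x,[x,y]]\neq0$ by Marquis's theorem. Theorem~\ref{thm:main} now yields a contradiction.
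\end{proof}

\begin{remark}\label{remark:exceptional}
By Proposition~\ref{prop:reduction}, the hypothesis of non-exceptionality can be removed from Theorem~\ref{thm:main} once the theorem is known for $A=\begin{psmallmatrix}2&-a\\-1&2\end{psmallmatrix}$ with $a\geq5$, and for $\alpha,\beta$ a basis of $Q$. Our argument does not reach this case. The graph $\Gamma$ in the proof of Lemma~\ref{lemma:generator} would be a star, and the modules $M(l,1)$ with $l\geq3$ odd would be finite-dimensional, so that Proposition~\ref{prop:injective} would fail. We know of no counterexample.
\end{remark}

We end with an example showing that Theorem~\ref{thm:main} does not extend to arbitrary families of root vectors whose roots have pairwise negative inner products.

\begin{example}\label{example:notfree}
Let $A=\begin{psmallmatrix}2&-3\\-3&2\end{psmallmatrix}$, and write $(m,n)$ for $m\alpha_1+n\alpha_2$. Any two positive imaginary roots have negative inner product, so any two linearly independent homogeneous elements of $\nn^{im+}$ generate a free Lie algebra. If $\nn^{im+}$ itself were free, it would be free on homogeneous elements, and all non-constant coefficients of
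$$P:=\prod_{\gamma\in\Delta^{im+}}(1-t^\gamma)^{\dim\g_\gamma}$$
would be $\leq0$. By the denominator identity,
$$P=\big(1-t^{(1,0)}-t^{(0,1)}+t^{(4,1)}+t^{(1,4)}-\cdots\big)\sum_{m,n}N(m,n)t^{(m,n)}.$$
Here the omitted terms have a coordinate $\geq12$, and $N(m,n)$ counts the ways of writing $(m,n)$ as an unordered sum of positive real roots. For $m,n\leq7$, only the roots $(1,0)$, $(0,1)$, $(3,1)$ and $(1,3)$ can occur. So $N(m,n)$ is the number of $(p,q)\in\NN^2$ with $3p+q\leq m$ and $p+3q\leq n$. The coefficient of $t^{(7,7)}$ in $P$ is thus
$$N(7,7)-2N(6,7)+2N(3,6)=8-14+8=2.$$
Hence $\nn^{im+}$ is not free.
\end{example}

\end{document}
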